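# Correlation Clustering with Asymmetric Classification Errors: a 2.04-approximation for every fixed α

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafarov, Kalhan, Makarychev and Makarychev gave a $(3+2\ln\frac1\alpha)$-approximation for correlation clustering on complete graphs with positive weights in $[\alpha,1]$ and negative weights in $[\alpha,\infty)$. We remove the dependence of the ratio on $\alpha$, giving a $2.04$-approximation in time $2^{\mathrm{poly}(1/\alpha)}$ times a fixed polynomial. Ratios below $2$ are Unique-Games-hard for every $\alpha$. We also halve the leading constant in the rounding of the standard LP. Together these results give ratio $\max\{2.04,\ln\frac1\alpha\}$ in polynomial time, uniformly in $\alpha$.

## 1. Introduction

An instance $I$ consists of a set $V$ of $n$ vertices and a number $\alpha\in(0,1]$. Each pair $uv$ is either *positive*, with weight $w^+_{uv}\in[\alpha,1]$, or *negative*, with weight $w^-_{uv}\ge\alpha$. The pair's other weight is set to $0$. Negative weights have no upper bound.

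A clustering is a partition of $V$. It pays for the positive pairs it separates and for the negative pairs it keeps together. Fix any optimal clustering $\mathcal C^*$, and split its cost accordingly as $\mathrm{OPT}=\mathrm{OPT}^++\mathrm{OPT}^-$.

### Previous results

Jafarov et al. [JKMM] introduced this model. They rounded the standard metric LP within a factor $3+2\ln(1/\alpha)$ and proved an $\Omega(\log(1/\alpha))$ integrality gap. Their numerically optimized rounding does better for particular $\alpha$, but its ratio is at least $3$ and has the same leading constant $2$. We know of no later improvement for the full model. They asked whether ratio $o(\log(1/\alpha))$ is possible in time polynomial in $n$ and exponential in $1/\alpha$.

The following is known about related settings.

- For arbitrary weights, the best ratio is $O(\log n)$ [CGW, DEFI]. Every constant ratio is Unique-Games-hard [CKKRS].
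- For unit weights, the cluster LP gives $1.485+\varepsilon$ [CCL+] and now $1.3865+\varepsilon$ [GS]. The separation oracle of [GS] has a bounded-weight extension, and the cluster LP has gap at most $2$ for any weights.
- Ratio $2+\varepsilon$ is known for unit weights with hard constraints [CX2], and for pseudometric weights [FLL].
- Cluster Deletion is the case of unit positive weights and prohibitive negative weights. It belongs to our model for every $\alpha$. It has a $2$-approximation [VGW], and ratio $2-\varepsilon$ is Unique-Games-hard [CX1]; see also [AKV].

The hardness result and the rounding of [KKV] show that, under the Unique Games Conjecture, the cluster LP has no approximation scheme once negative weights are unbounded [CX1]. So the cluster-LP solvers do not extend to our model.

### New results

All algorithms are randomized, and all ratios hold in expectation. We assume that exponential random variables can be sampled and compared exactly.

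**Theorem 1.** Let $\varepsilon>0$, $\lambda\ge2$ and $\kappa\in[0,1]$ be rational, with
$$\frac a{1-a}(1-\lambda a)^{1/a}\le\kappa\qquad\text{for all }0<a<1/\lambda.\tag{1}$$
In time $2^{\mathrm{poly}(1/(\alpha\varepsilon))}|I|^{O(1)}$ one can compute a clustering of expected cost at most
$$2(1+\kappa)\,\mathrm{OPT}^++\lambda\,\mathrm{OPT}^-+\varepsilon\,\mathrm{OPT}.$$
In particular:

- **(a)** There is a $2.04$-approximation running in time $2^{\mathrm{poly}(1/\alpha)}|I|^{O(1)}$.
- **(b)** Cluster Deletion with edge weights in $[\alpha,1]$ has a $(2+\varepsilon)$-approximation running in time $2^{\mathrm{poly}(1/(\alpha\varepsilon))}|I|^{O(1)}$.

Part (a) answers the question of [JKMM], with a polynomial in $1/\alpha$ in the exponent. Its ratio is within 2% of the hardness threshold, and (b) meets that threshold. By a reduction in [JKMM], polynomial dependence on $1/\alpha$ in (a) would give a constant ratio for arbitrary weights.

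**Theorem 2.** If $(\rho-5)e^{\rho-4}\ge1/\alpha$, the standard metric LP can be rounded within a factor $\rho$ in polynomial time. As $\alpha\to0$, the least such $\rho$ is $\ln\frac1\alpha-\ln\ln\frac1\alpha+4+o(1)$.

For example, at $\ln(1/\alpha)=20$ this gives $21.3$. The theorem of [JKMM] gives $43$, and their optimized rounding gives $31.3$.

**Corollary 3.** There is a $\max\{2.04,\ln(1/\alpha)\}$-approximation whose running time is a polynomial in $|I|$ that does not depend on $\alpha$.

*Proof.* If $\alpha\ge e^{-60}$, use Theorem 1(a). Otherwise use Theorem 2 with $\rho=\ln(1/\alpha)$, which is allowed because $55>e^4$. ∎

We do not close the gap between $2$ and $2.04$, and we claim no improvement in the special cases listed above. The algorithm of Theorem 2 is simple, but the running-time constants in Theorem 1 and Corollary 3 are very large.

### Approach and sources of ideas

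Heavy negative pairs hide a vertex cover problem inside each cluster, which costs a factor $2$. Assembling overlapping candidate clusters costs another factor $2$. The main task is to keep these losses from multiplying.

We split $V$ into cells that form a bounded-degree graph. In each cell we enumerate fractional *predictions* of how the optimum partitions it. Each vertex is offered only to the cluster for which its prediction exceeds $1/2$. A single inequality, (8), then pays for both losses.

Several ingredients come from earlier work.

- The anchors of Section 3.1 adapt the preclustering of [CCL+]. Measuring error by the total degree of free vertices also appears in [CX2].
- Section 3.2 uses the local ratio method [BE].
- Section 4 uses weak regularity [FK] in its boosting and multicalibration form [TTV, HKRR]. Weak regularity is applied locally to clustering in [GS].
- Section 5 adds deadlines to the rounding of [KT, CCL+].
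- Section 2 uses exponential clocks [BNS, MPX] and their collision formula [MJ].

We write $t^+=\max\{t,0\}$. Sums over $uv$ range over unordered pairs.

## 2. Rounding the metric LP

Let $E_z$, for $z\in V$, be independent exponential variables of rate $1$. A nonzero vector $a\in\mathbb R^V_{\ge0}$ *picks* the $z$ minimizing $E_z/a_z$. If $a_z,b_z>0$, conditioning on $E_z$ gives
$$\Pr[a\text{ and }b\text{ both pick }z]=\Big(\sum_y\max\{a_y/a_z,\ b_y/b_z\}\Big)^{-1}.\tag{2}$$

**Lemma 4.** Suppose $a$ and $b$ have the same support, and $|\ln(b_z/a_z)|\le\theta$ on it. Then they pick different points with probability at most $\theta/2$.

*Proof.* Scale both vectors so that $\sum_z a_z=1$, and put $g_z=\ln(b_z/a_z)$. Expression (2) equals $a_z/(1+\sum_ya_y(e^{g_y-g_z}-1)^+)$. So the picks differ with probability at most
$$\sum_{y,z}a_ya_z(e^{g_y-g_z}-1)^+\le e^{2\theta}\sum_{y,z}a_ya_z(g_y-g_z)^+=e^{2\theta}\int_{-\theta}^{\theta}a(g>t)\,a(g\le t)\,dt\le \frac{e^{2\theta}\theta}2.$$
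Apply this to consecutive vectors $a^{1-j/N}b^{j/N}$, for $j=0,\dots,N$. A union bound gives $e^{2\theta/N}\theta/2$. Now let $N\to\infty$. ∎

**Proof of Theorem 2.** The LP minimizes $\sum_{uv}\big(w^+_{uv}x_{uv}+w^-_{uv}(1-x_{uv})\big)$ over pseudometrics $x$ with values in $[0,1]$. Given a solution, put
$$\xi_{uv}=\rho x_{uv},\qquad r=\frac{\rho-1}2>2,\qquad B_u=\{z:\xi_{uz}<r\},\qquad f_u(z)=e^{-2\xi_{uz}}\mathbf 1[z\in B_u].$$
Place $u$ and $v$ in the same cluster if $f_u$ and $f_v$ pick the same point.

Give each pair a budget of $\rho$ times its LP cost. Per unit of weight, this is $\xi_{uv}$ for a positive pair and $\rho-\xi_{uv}$ for a negative pair. A negative pair can be joined only if $\xi_{uv}<\rho-1$, so its budget suffices. The same holds for a positive pair with $\xi_{uv}\ge1$.

Consider a positive pair with $\xi_{uv}<1$. Let $A=B_u\cap B_v$, and put
$$p_{uv}=\frac{f_u(B_u\setminus B_v)}{f_u(B_u)},\qquad p_{vu}=\frac{f_v(B_v\setminus B_u)}{f_v(B_v)}.$$
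For $z\in A$, let $\pi_z$ be the probability that the restrictions of $f_u$ and $f_v$ to $A$ both pick $z$. Lemma 4 gives $\sum_z\pi_z\ge1-\xi_{uv}$. We have $\pi_z\le f_u(z)/f_u(A)$, and likewise for $v$. Hence, by (2), the unrestricted vectors both pick $z$ with probability at least
$$\pi_z\Big(1+\frac{p_{uv}}{1-p_{uv}}+\frac{p_{vu}}{1-p_{vu}}\Big)^{-1}\ge\pi_z(1-p_{uv})(1-p_{vu}).$$
So $uv$ is cut with probability at most $\xi_{uv}+(1-\xi_{uv})(p_{uv}+p_{vu})$. Since $w^+_{uv}\le1$, the total excess over the budgets is at most
$$\sum_u\ \sum_{v:\,\xi_{uv}<1}\ \sum_{z\in B_u\setminus B_v}\frac{(1-\xi_{uv})f_u(z)}{f_u(B_u)}.$$

In each term, $r-1<r-\xi_{uv}\le\xi_{uz}<r$. Therefore
$$(1-\xi_{uv})f_u(z)\le e^{1-\rho}(1-\xi_{uv})e^{4\xi_{uv}}f_u(v)\le\tfrac14e^{4-\rho}f_u(v).$$
Sum over $v$ and charge the result to the pair $uz$. Only pairs with $r-1<\xi_{uz}<r$ are charged, and each receives at most $e^{4-\rho}/2$ from its two ends together.

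Such a pair has budget at least $r-1$ per unit of weight, whatever its sign. After paying its own cost, it has at least $\alpha(r-2)=\alpha(\rho-5)/2$ left. By hypothesis, this covers the charge. ∎

## 3. A bounded-degree graph of cells

The rest of the paper proves Theorem 1. Let $d_v=\sum_uw^+_{uv}$ and $d(S)=\sum_{v\in S}d_v$. These always refer to the input weights. A vertex with $d_v=0$ is a singleton in $\mathcal C^*$ and can be removed, so assume $d_v\ge\alpha$ for all $v$.

Assume $\varepsilon\le1/10$, and set
$$\delta=\varepsilon\alpha/10,\qquad\gamma=\varepsilon\alpha\delta^2.$$
Constants in $O(\cdot)$ are absolute. We write $a\lesssim b$ for $a\le(\alpha\varepsilon)^{-O(1)}b$. The cluster of $v$ in a clustering $\mathcal C$ is denoted $\mathcal C(v)$.

### 3.1 Anchors

Compute a clustering $\mathcal K$ by Theorem 2 with $\rho=6/\alpha$. Let $\ell_v$ be its cost on the pairs containing $v$. Call $K\in\mathcal K$ *clean* if $\sum_{v\in K}\ell_v\le\delta^2|K|^2$. The *anchor* of a clean cluster $K$ is
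$$Z=\{v\in K:\ell_v\le\delta|K|\}.$$
Then $|K\setminus Z|\le\delta|K|$. Also $|K|\ge2$, since a singleton has $\ell_v=d_v>\delta^2$. Every vertex of any $K\in\mathcal K$ satisfies $\alpha(|K|-1)-\ell_v\le d_v\le|K|+\ell_v$. In particular,
$$\alpha|K|/3\le d_v\le2|Z|\qquad(v\in Z).\tag{3}$$

Vertices outside the anchors are *free*, and $F$ is the set of free vertices. An unclean cluster has $d(K)\le(1+\delta^{-2})\sum_{v\in K}\ell_v$. A free vertex of a clean cluster has $d_v\le(1+\delta^{-1})\ell_v$. Hence $d(F)\le4\delta^{-2}\mathrm{cost}(\mathcal K)$, and
$$\mathcal E:=\varepsilon\,\mathrm{OPT}+\gamma\,d(F)\quad\text{satisfies}\quad\mathbb E[\mathcal E]\le25\varepsilon\,\mathrm{OPT}.\tag{4}$$
From now on we condition on $\mathcal K$ and allow additive errors of $O(\mathcal E)$.

**Lemma 5.** There are a clustering $\mathcal C$ and a set $Y$ of anchor vertices with the following properties. Here $\chi_{uv}\in\{0,1\}$ indicates that $\mathcal C$ separates $u$ and $v$.

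1. Each anchor lies within one cluster of $\mathcal C$, and different anchors lie in different clusters.
2. $\mathcal C$ and $\mathcal C^*$ induce the same partition of $V\setminus Y$.
3. $w^+\cdot\chi+d(Y)\le(1+3\varepsilon)\mathrm{OPT}^+$.
4. $|\mathcal C(v)|\le6d_v/\alpha$ for all $v$.

*Proof.* Let $K$ be clean, with anchor $Z$. Taking $K$ out of the clusters of $\mathcal C^*$ and making it a cluster cannot lower the cost. So both $\mathcal C^*$ and $\mathcal K$ pay at most $\delta^2|K|^2$ on the pairs meeting $K$. Any pair on which they differ costs one of them at least $\alpha$. Thus
$$\sum_{v\in K}|\mathcal C^*(v)\triangle K|\le4\delta^2|K|^2/\alpha\le\delta|K|^2,$$
and some $C_Z\in\mathcal C^*$ has $|C_Z\triangle K|\le\delta|K|$. More than half of $C_Z$ lies in $K$, so different anchors have different clusters $C_Z$.

Let $Y=\bigcup_Z(Z\setminus C_Z)$. Form $\mathcal C$ by moving each set $Z\setminus C_Z$ into $C_Z$. This gives properties 1 and 2.

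By (3), a vertex $v\in Z\setminus C_Z$ has positive weight at most $3\delta|K|\le\varepsilon d_v$ to vertices outside $Z\cap C_Z$. Its edges to $Z\cap C_Z$ are cut by $\mathcal C^*$ but not by $\mathcal C$, and these edge sets are disjoint for different $v$. Hence
$$0\le w^+\cdot\chi\le\mathrm{OPT}^+-(1-2\varepsilon)d(Y),$$
which implies property 3.

Making $v$ a singleton cannot improve $\mathcal C^*$, so the negative weight from $v$ to $\mathcal C^*(v)$ is at most $d_v$. Therefore $|\mathcal C^*(v)|\le1+2d_v/\alpha\le3d_v/\alpha$. Clusters that receive no anchor only shrink. The cluster of $\mathcal C$ containing $Z$ is a subset of $C_Z\cup Z$, and has size at most $2\min\{|C_Z|,|K|\}$. Together with (3), this gives property 4. ∎

The clustering $\mathcal C$ is used only in the analysis.

### 3.2 Cells

We will lower the positive weights to *residual weights* $w$, paying in full for the weight removed. In the rest of the paper, edges, neighbors and distances refer to the graph of pairs with $w_{uv}>0$.

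**Lemma 6.** In polynomial time one can compute weights $0\le w\le w^+$, and a partition of the non-isolated free vertices into *free cells*, as follows. Call the anchors and the free cells *cells*. Call two cells *adjacent* if an edge joins them. For a free cell $X$, let $R_X$ be the set of all neighbors of vertices of $X$. Then, for some integer $\Delta\lesssim1$:

1. $\sum_{uv}(w^+_{uv}-w_{uv})\le2(w^+-w)\cdot\chi+O(\mathcal E)$.
2. Each cell is adjacent to fewer than $\Delta$ other cells.
3. $d_v/\Delta\le|R_X|\le\Delta d_v$ for each free cell $X$ and each $v\in X$.

*Proof.* Put $B=1/(\alpha\gamma)$ and $\gamma'=\gamma^2/B^4$. Start with $w=w^+$ and perform four steps. Weight removed from a pair cut by $\mathcal C$ is covered by the first term on the right of property 1.

*Step A.* Delete the edges between different anchors, all of which are cut by $\mathcal C$. Also delete every edge $uv$ with $d_v>Bd_u$.

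If an edge of the second kind is uncut, then $|\mathcal C(v)|\le6d_u/\alpha<6\gamma d_v$. By (3), $v$ must then be free. So the uncut weight deleted is at most $6\gamma d(F)$. From now on, the degrees of neighbors are within a factor $B$.

*Step B.* Suppose some vertex $u$ has $N>Bd_u$ other vertices within distance $2$. Choose a path of length at most $2$ from $u$ to each of them. Subtract $\theta$ along each path, counting shared edges with multiplicity, where $\theta$ is as large as $w\ge0$ allows. Repeat while such a vertex exists.

Each round deletes an edge and multiplies the common denominator of the weights by at most $n$, so this takes polynomial time. A round removes weight at most $2\theta N$. At most $6d_u/\alpha\le\varepsilon N$ of the paths end in $\mathcal C(u)$, so the round removes at least $(1-\varepsilon)\theta N$ from cut pairs. Over all rounds, the error in property 1 is at most $3\varepsilon\,w^+\cdot\chi=O(\mathcal E)$.

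Afterwards, the ball of radius $2$ about any $u$ has at most $2Bd_u$ vertices.

*Step C.* While some free vertex $c$ has at least $\gamma d_c$ ungrouped free neighbors, make these neighbors a *group* with center $c$. Then delete all edges from free vertices to ungrouped free vertices. This removes weight at most $\gamma d(F)$.

Call the groups and the anchors *blocks*. Every neighbor of a free vertex now lies in a block.

*Step D.* While some free vertex $v$ has at least one but fewer than $\gamma'd_v$ neighbors in a block, delete its edges to that block.

A vertex has uncut edges to at most one anchor. So the deletions towards anchors remove uncut weight at most $\gamma'd(F)$. Now let $G$ be a group with center $c$. Every vertex that loses its edges to $G$ was within distance $2$ of $c$ after Step B. The weight deleted towards $G$ is therefore at most
$$2Bd_c\cdot\gamma'B^2d_c=2\gamma^2d_c^2/B\le2\gamma\,d(G).$$
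Summing over the groups completes the proof of property 1.

*Links between blocks.* For a block $G$, let $d_G=\min_{v\in G}d_v$. By (3) and Steps A and B, we have $|G|\lesssim d_G$, and $d_v\lesssim d_G$ for all $v\in G$. So the number of pairs $(u,u')$ at distance at most $2$ with $u\in G$ is $\lesssim d_G^2$.

Call blocks $G$ and $G'$ *linked* if they are equal, if some free vertex has neighbors in both, or if they are groups joined by an edge. We claim that a linked block $G'\ne G$ accounts for at least $(\gamma'd_G/B)^2$ of the pairs just counted.

- If a free vertex $v$ has neighbors in both blocks, then by Step D it has at least $\gamma'd_v\ge\gamma'd_G/B$ in each.
- If two groups are joined by an edge, its end in $G'$ has at least $\gamma'd_G/B$ neighbors in $G$. Each of these has at least $\gamma'd_G$ neighbors in $G'$.

Blocks are disjoint, so the number of blocks linked to $G$ is $\lesssim1$.

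*The cells.* For each non-isolated free vertex $v$, choose a block $\beta(v)$ containing a neighbor of $v$. The free cells are the nonempty fibers of $\beta$.

If a free vertex $v$ has a neighbor in an anchor $Z$, then $\beta(v)$ is linked to $Z$. If an edge joins free vertices $u\in G$ and $v\in G'$, then consecutive blocks in the sequence $\beta(u),G',G,\beta(v)$ are linked. No edge joins two anchors. This proves property 2.

Let $X=\beta^{-1}(G)$ and $v\in X$. The set $R_X$ lies in blocks linked to $G$, each of size $\lesssim d_G\lesssim d_v$. Also $|R_X|\ge\gamma'd_v$ by Step D. This proves property 3. ∎

### 3.3 Pieces

Put $k=\lceil\Delta/\gamma\rceil$ and $m=1+\lceil6k\Delta^2/\alpha\rceil$.

**Lemma 7.** There are disjoint sets $P_1,P_2,\dots$, called *pieces*, each contained in a cluster of $\mathcal C$ and in the union of the cells, such that:

1. The cells met by a piece form a connected set of at most $m$ cells.
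2. Each free cell meets at most $k$ pieces. Each anchor lies within a piece, and a piece meets at most one anchor.
3. The edges not inside a piece have total residual weight at most $w\cdot\chi+\gamma d(F)$.

*Proof.* Call a vertex $v$ of a free cell $X$ *active* if $|\mathcal C(v)\cap R_X|\ge|R_X|/k$. Call all anchor vertices active. At most $k$ clusters have active vertices in any one free cell. An inactive vertex $v\in X$ has uncut residual weight at most $|R_X|/k\le\gamma d_v$.

If $C\in\mathcal C$ has an active vertex $v$ in a free cell $X$, then
$$|C\cap R_X|\ge\frac{d_v}{k\Delta}\ge\frac{\alpha|C|}{6k\Delta}.$$
Every vertex lies in at most $\Delta$ of the sets $R_X$. So at most $m$ cells, including at most one anchor, contain active vertices of $C$.

Split the active vertices of $C$ according to the connected components of this set of cells. The resulting sets are the pieces. An uncut edge with two active ends lies inside a piece, which gives property 3. ∎

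## 4. Predicting the partition of a cell

Let $W$ be the symmetric matrix of residual weights, with zero diagonal. Put
$$\phi(t)=(2t-1)^+,\qquad\eta=\gamma/(k\Delta).$$
Operations on vectors are coordinatewise, and vectors on a subset of $V$ are extended by zero.

Fix a free cell $X$. On $\mathbb R^X$ use the inner product $\langle f,h\rangle=|X|^{-1}\sum_{v\in X}f_vh_v$ and its norm $\|\cdot\|$. Let $\mathcal G\subseteq[-1,1]^X$ be the convex set of vectors of the form
$$g_v=\frac1{|R_X|}\sum_{u\in R_X}c_uw_{uv},\qquad c\in[-1,1]^{R_X}.$$
Write $\|\cdot\|_1$ for the unnormalized $\ell_1$ norm. For $h\in\mathbb R^X$ we have
$$\|Wh\|_1=|X||R_X|\max_{g\in\mathcal G}\langle g,h\rangle,\qquad\text{and}\qquad\eta|X||R_X|\le\gamma\,d(X)/k.\tag{5}$$

We first compute a set $\mathcal H\subseteq[-1,1]^X$ of $2^{\mathrm{poly}(1/\eta)}$ rational vectors such that each $g\in\mathcal G$ is within distance $\eta$ of one of them. The $R_X\times X$ submatrix of $W$ has squared Frobenius norm at most $|R_X||X|$. So at most $4/\eta^2$ of its singular values exceed $\frac\eta2\sqrt{|R_X||X|}$. Each $g\in\mathcal G$ is within $\eta/2$ of the unit ball in the span of the corresponding right singular vectors. Take an $\eta/4$-net of that ball and clip its coordinates to $[-1,1]$. The remaining $\eta/4$ allows for finite precision.

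For $y,q\in[0,1]^X$, say that $y$ **fits** $q$ if $\langle f,y-q\rangle\le\eta$ for every test
$$f\in\{\pm g,\ \pm g^+\mathbf 1[q>1/2]\ :\ g\in\mathcal H\}.$$
For fixed $q$, these are linear constraints on $y$.

**Lemma 8.** In time $2^{\mathrm{poly}(k/\eta)}|I|^{O(1)}$ one can compute a list $\mathcal Q_X\subseteq[0,1]^X$ of $2^{\mathrm{poly}(k/\eta)}$ vectors with the following property. For any disjoint, possibly empty sets $A_1,\dots,A_k\subseteq X$, there are $q^1,\dots,q^k\in\mathcal Q_X$ such that $\sum_iq^i\le1$ and each $\mathbf 1_{A_i}$ fits $q^i$.

*Proof.* Start with all $q^i=0$. Suppose $\mathbf 1_{A_i}$ fails a test $f$ for $q^i$. Add $\eta f$ to $q^i$. Then, for every $v$, take the Euclidean projection of $(q^1_v,\dots,q^k_v)$ onto $\{p\ge0:\sum_jp_j\le1\}$. Repeat until no test fails.

The potential $\sum_i\|\mathbf 1_{A_i}-q^i\|^2$ is initially at most $1$. Adding $\eta f$ lowers it by at least $2\eta^2-\eta^2=\eta^2$. The projection does not raise it, because the true indicator vector of each vertex lies in the convex set. So there are at most $\eta^{-2}$ steps.

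Each step is specified by one of $4k|\mathcal H|$ choices. Enumerate all sequences of at most $\eta^{-2}$ choices, and list all the resulting vectors. This does not require knowing the sets $A_i$. ∎

**Lemma 9.** Suppose $y$ fits $q$. Then $\|W(y-q)\|_1\le2\gamma d(X)/k$. Moreover, a linear program finds $s\in\mathbb R^X$ with
$$0\le s\le\phi(y)\mathbf 1[q>1/2],\qquad\|W(s-\phi(q))\|_1\le3\gamma d(X)/k.$$

*Proof.* Replacing $g\in\mathcal G$ by a nearest vector of $\mathcal H$ shows that $\langle g,y-q\rangle\le2\eta$. By (5), this gives the first claim.

Let $b=\phi(y)\mathbf 1[q>1/2]$. By the minimax theorem,
$$\min_{0\le s\le b}\ \max_{g\in\mathcal G}\langle g,\phi(q)-s\rangle=\max_{g\in\mathcal G}\big(\langle g,\phi(q)\rangle-\langle g^+,b\rangle\big)\le\eta+\max_{g\in\mathcal H}\langle g^+,\phi(q)-b\rangle.$$
Since $\phi(q)-b\le2(q-y)\mathbf 1[q>1/2]$, the last maximum is at most $2\eta$. By (5), minimizing $\|W(s-\phi(q))\|_1$ over $0\le s\le b$ gives the required vector. ∎

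## 5. The algorithm

Compute the cells and the lists $\mathcal Q_X$, and put $\mu=2(1+\kappa)$.

**Columns.** A *description* consists of a connected set of at most $m$ cells, at most one of them an anchor, together with a vector $q_X\in\mathcal Q_X$ for each free cell $X$ in the set. There are at most $n\Delta^{2m}$ connected sets of at most $m$ cells. So there are at most $n\,2^{\mathrm{poly}(1/(\alpha\varepsilon))}$ descriptions.

For each description, let $U$ be the union of its cells and $Z$ its anchor, with $Z=\emptyset$ if it has none. Minimize
$$J(y)=\mu\sum_{v\in Z}d_v(1-y_v)+\lambda\sum_{uv\subseteq U}w^-_{uv}(y_u+y_v-1)^+$$
over $y\in[0,1]^U$, subject to $y|_X$ fitting $q_X$ on each of its free cells. This is a linear program. If it is infeasible, discard the description.

Otherwise, use the optimal $y$ to define a *column* $s\in[0,1]^V$. On $Z$ put $s=\phi(y)$. On each free cell of the description, use the vector from Lemma 9. Elsewhere put $s=0$.

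We have $1-\phi(y_v)\le2(1-y_v)$. We also have $\phi(y_u)\phi(y_v)\le(y_u+y_v-1)^+$, because when both factors are positive their product is at most their average. Since $s\le\phi(y)$, it follows that
$$(1+\kappa)\sum_{v\in Z}d_v(1-s_v)+\lambda\sum_{uv}w^-_{uv}s_us_v\le J(y).\tag{6}$$

**Master program.** Introduce a variable $z_s\ge0$ for each column, and write
$$a_v=\sum_sz_ss_v,\qquad M_{uv}=\sum_sz_ss_us_v,\qquad D_{uv}=\max\{1-M_{uv},\ a_u+a_v-2M_{uv}\}.$$
Solve the linear program
$$\Lambda=\min_{z\ge0}\ (1+\kappa)\sum_{uv}w_{uv}D_{uv}+\lambda\sum_{uv}w^-_{uv}M_{uv}.$$

**Rounding with deadlines.** Each column $s$ arrives according to an independent Poisson process of rate $z_s$. Each arrival produces a set containing each vertex $v$ independently with probability $s_v$. Define the nondecreasing function
$$T(a)=\begin{cases}-\ln(1-\lambda a)/a,&0<a<1/\lambda,\\ \infty,&a\ge1/\lambda.\end{cases}$$
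A vertex $v$ joins the cluster of the first arrival containing it, provided this arrival occurs by time $T(a_v)$. Otherwise, or if $a_v=0$, it becomes a singleton.

Only arrivals that contain a previously unseen vertex matter, and there are at most $n$ of them. Column $s$ produces these at rate $z_s(1-\prod_{v\text{ unseen}}(1-s_v))$, so they can be sampled directly.

**Lemma 10.** Vertices $u$ and $v$ are joined with probability at most $\lambda M_{uv}$. They are separated with probability at most $(1+\kappa)D_{uv}$.

*Proof.* Write $M=M_{uv}$ and $a=\min\{a_u,a_v\}$, so that $M\le a$. The case $a=0$ is immediate.

Arrivals containing $u$ or $v$ have rate $b=a_u+a_v-M\ge a$. The vertices are joined exactly when the first such arrival contains both and occurs by time $T=T(a)$. This has probability
$$p=M\int_0^Te^{-bt}dt\le M\int_0^Te^{-at}dt\le\lambda M.$$

Let $\bar b=\max\{1,b\}$, so that $D_{uv}=\bar b-M$. Then $p\ge M(1-e^{-T})/\bar b$, and hence
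$$1-p\le D_{uv}+Me^{-T}.$$
If $a\ge1/\lambda$, the last term vanishes. Otherwise, (1) gives
$$Me^{-T}\le a(1-\lambda a)^{1/a}\le\kappa(1-a)\le\kappa D_{uv}.\qquad∎$$

## 6. The value of the master program

**Lemma 11.** $\Lambda\le\mu\,(w\cdot\chi+d(Y))+\lambda\,\mathrm{OPT}^-+O(\mathcal E)$.

*Proof.* We construct a solution with one column for each piece.

*Choosing the columns.* In each free cell, apply Lemma 8 to its intersections with the pieces. This assigns a description to every piece $P_i$. Define $q^i\in[0,1]^V$ to be the predicted vector on each free cell met by $P_i$, to be $1$ on its anchor, and to be $0$ elsewhere. Then $\sum_iq^i\le1$.

The vector $\mathbf 1_{P_i\setminus Y}$ is feasible for the program of this description. Let $y^i$ be the optimal solution found by the algorithm, and let $s^i$ be its column. By Lemma 5(2),
$$\sum_iJ(y^i)\le\mu\,d(Y)+\lambda\,\mathrm{OPT}^-.\tag{7}$$

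Let $\hat s^i$ be $s^i$ with its values on the anchor of $P_i$ raised to $1$, and let $t^i=\phi(q^i)$. The sets $S_i=\{v:q^i_v>1/2\}$ are disjoint, and $S_i$ contains the supports of $s^i$, $\hat s^i$ and $t^i$. Put
$$s=\sum_is^i,\qquad\hat s=\sum_i\hat s^i,\qquad t=\sum_it^i.$$
Set $\sigma_{uv}=1$ if $u$ and $v$ lie in a common $S_i$, and $\sigma_{uv}=-1$ otherwise. For $h\in[0,1]^V$, define
$$\Phi(h)=\sum_{uv}w_{uv}(1-\sigma_{uv}h_uh_v).$$

*The factor two.* We claim that for all $u$ and $v$,
$$1-\sigma_{uv}t_ut_v\le2\Big(1-\sum_iq^i_uq^i_v\Big).\tag{8}$$
If one of the two vertices lies in no $S_i$, then $t_ut_v=0$ and the sum is at most $1/2$. Otherwise let $u\in S_i$ and $v\in S_j$, and put $a=q^i_u$ and $b=q^j_v$.

- If $i=j$, the sum is at most $ab+(1-a)(1-b)=(1+t_ut_v)/2$.
- If $i\ne j$, then $q^i_v\le1-b$, and $q^l_v\le b$ for every $l$. So the sum is at most $a(1-b)+(1-a)b=(1-t_ut_v)/2$.

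This proves (8).

*Prediction errors.* Each free cell meets at most $k$ pieces. So Lemma 9 gives
$$\sum_i\|W(\mathbf 1_{P_i}-q^i)\|_1\le2\gamma d(F),\qquad\sum_i\|W(\hat s^i-t^i)\|_1\le3\gamma d(F).\tag{9}$$
For $h,h'\in[0,1]^V$, we have
$$\Big|\sum_{uv}w_{uv}(h_uh_v-h'_uh'_v)\Big|=\tfrac12\big|(h+h')^{\mathsf T}W(h-h')\big|\le\|W(h-h')\|_1.$$
Apply this with $h=\mathbf 1_{P_i}$ and $h'=q^i$. Together with (8), (9) and Lemma 7(3), it yields
$$\Phi(t)\le2\,w\cdot\chi+6\gamma d(F).$$

For $v\in S_i$, the sign $\sigma_{uv}$ equals $2\cdot\mathbf 1[u\in S_i]-1$, which does not depend on $v$. Therefore
$$\Phi(t)-\Phi(\hat s)=\frac12\sum_i\sum_u(\hat s_u+t_u)\big(2\cdot\mathbf 1[u\in S_i]-1\big)\big(W(\hat s^i-t^i)\big)_u.$$
By (9), this has absolute value at most $3\gamma d(F)$. Finally, $|\partial\Phi/\partial h_v|\le d_v$ on $[0,1]^V$, so
$$\Phi(s)\le2\,w\cdot\chi+9\gamma d(F)+\sum_{v\notin F}d_v(1-s_v).\tag{10}$$

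*The solution.* For each $i$, add $1$ to the variable of the column $s^i$. Then $a_v=s_v$. Also $M_{uv}=s_us_v$ if $\sigma_{uv}=1$, and $M_{uv}=0$ otherwise. In both cases, the inequality $s_u+s_v\le1+s_us_v$ gives $D_{uv}\le1-\sigma_{uv}s_us_v$. By (10) and (6),
$$\Lambda\le(1+\kappa)\Phi(s)+\lambda\sum_i\sum_{uv}w^-_{uv}s^i_us^i_v\le\mu\,w\cdot\chi+\sum_iJ(y^i)+O(\mathcal E).$$
Now apply (7). ∎

**Proof of Theorem 1.** By Lemma 10, the expected cost given $\mathcal K$ is at most $\sum_{uv}(w^+_{uv}-w_{uv})+\Lambda$. Since $2\le\mu\le4$, Lemmas 6(1), 11 and 5(3) bound this by
$$\mu\,(w^+\cdot\chi+d(Y))+\lambda\,\mathrm{OPT}^-+O(\mathcal E)\le\mu\,\mathrm{OPT}^++\lambda\,\mathrm{OPT}^-+O(\mathcal E).$$
Take expectations using (4), and rescale $\varepsilon$ by an absolute constant. The number and the sizes of the linear programs are at most $2^{\mathrm{poly}(1/(\alpha\varepsilon))}|I|^{O(1)}$, which gives the running time.

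For (a), take $\lambda=2.039$, $\kappa=0.0198$ and $\varepsilon=0.0004$. To check (1), consider
$$\psi(a)=\ln\frac a{1-a}+\frac{\ln(1-\lambda a)}a=\ln\frac a{1-a}-\sum_{j\ge1}\frac{\lambda^ja^{j-1}}j.$$
This function is concave on $(0,1/\lambda)\subset(0,1/2)$. Direct evaluation gives $\psi(1/4)<-3.949$ and $0<\psi'(1/4)<0.104$. The tangent at $1/4$ then gives $\psi<-3.923<\ln0.0198$ throughout the interval. The ratio is at most $\max\{2.0396,\,2.039\}+0.0004=2.04$.

For (b), give every non-edge negative weight $n^2$, so that $\mathrm{OPT}^-=0$. Condition (1) holds with $\kappa=\varepsilon$ and $\lambda=1+1/\varepsilon$, which gives ratio $2+3\varepsilon$. Return the cheaper of the output and the all-singletons clustering. It costs less than $n^2$, so none of its clusters contains a non-edge. Rescaling $\varepsilon$ completes the proof. ∎
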